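\documentclass[11pt]{amsart}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Prop}[Lm]{Proposition}
\newtheorem{Cor}[Lm]{Corollary}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\al{\alpha}
\def\dt{\delta}
\def\cC{\mathcal C}
\def\cA{\mathcal A}
\def\sH{\mathscr H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title[Periodic orbits without a cone assumption]{Noncontractible periodic orbits of Hamiltonians separating two Lagrangian tori on $T^*\T^n$, without a cone assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xue found noncontractible periodic orbits for compactly supported Hamiltonians on $T^*\T^n$ that are large on a torus $\{p=p^*\}$ and vanish outside a cone with tip at the origin. In this paper we remove the cone assumption on the support. It suffices to bound the Hamiltonian from above on the boundary of a cone of any dimension, in particular on the zero section alone. For cones spanning a rational subspace we find the exact threshold that forces $1$-periodic orbits. We also settle a question of Polterovich for Lagrangian tori symplectically isotopic to the zero section, with relative flux $p^*$. If $H\le0$ on one torus and $H\ge1$ on the other, then for every $\eps>0$ there are periodic orbits whose rotation vectors satisfy $\ip{p^*}{\rho}>1-\eps$. For $n\ge2$ the $\eps$ cannot be dropped.
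\end{abstract}
\maketitle

\section{Introduction}
Polterovich \cite{P} showed that a Hamiltonian separating a symplectically rigid pair of sets has an invariant measure with large rotation vector. We recall his result for $T^*\T^n=\R^n\times\T^n$, where $\T=\R/\Z$ and the equations of motion are $\dot q=\partial_pH$, $\dot p=-\partial_qH$. We write $L_p=\{p\}\times\T^n$.

\begin{Thm}[Theorem 1.1 and Remark 3.4 of \cite{P}]\label{ThmPolt}
Let $X=L_0$ and $X'=L_{p^*}$ with $p^*\ne0$. If a smooth compactly supported function $H$ satisfies $H|_X\le0$ and $H|_{X'}\ge1$, then its flow has an invariant probability measure whose rotation vector $\rho$ satisfies
\begin{equation}\label{EqPolt}
|\ip{p^*}{\rho}|\ge1.
\end{equation}
\end{Thm}

An orbit of period $T$ in the class $\al\in H_1(\T^n,\Z)=\Z^n$ has rotation vector $\al/T$. Section 2 of \cite{P} raises the following question.

\smallskip
{\it Is there a closed orbit, and not only a measure, that satisfies \eqref{EqPolt}?}
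\smallskip

On a general symplectic manifold there is not \cite[Example 2.1]{P}. On $T^*\T^n$ the difficulty is visible in the linear Hamiltonians $\ip p\gamma$ with $\gamma$ of irrational direction, which separate two tori and have no closed orbit. Cutting them off slowly creates no noncontractible $1$-periodic orbit. Xue excluded such examples by a cone assumption.

Let $\sH$ be the space of smooth compactly supported functions $H(p,q,t)$ on $T^*\T^n\times\T$. Let $K_H\subset\R^n$ be the projection of $\supp H$ to the $p$ variable. Inequalities for $H$ on subsets of $T^*\T^n$ are meant to hold for all $t$.

\begin{Thm}[Theorem 2 of \cite{X}]\label{ThmXue}
Let $\cC$ be the open cone spanned by a basis of $\R^n$, and let $p^*\in\cC$. Suppose that $H\in\sH$ satisfies $K_H\subset\cC$ and $H\ge c>0$ on $L_{p^*}$. Then every $\al\in\Z^n$ in the open dual cone with $\ip{p^*}{\al}\le c$ is the class of a $1$-periodic orbit.
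\end{Thm}

Here $H$ must vanish over the whole complement of $\cC$, whereas Theorem \ref{ThmPolt} only asks for an upper bound over the single point $0$. Our main result covers both situations, and those in between. For $0\le d<n$ write $p=(x,y)\in\R^{n-d}\times\R^d$, and identify $\R^{n-d}$ with $\{y=0\}$.

\begin{Thm}\label{ThmMain}
Let $\cC$ be an open convex cone in $\R^{n-d}$, with boundary $\partial\cC$ taken in $\R^{n-d}$. Let $p^*\in\cC$, let $m\in\Z^{n-d}$ satisfy $\ip xm>0$ for all $x\in\cC$, and let $R_1,\dots,R_d>0$. Suppose that $H\in\sH$ satisfies $K_H\subset\{y_i\ge-R_i,\ i=1,\dots,d\}$ and
\[H\le0\ \text{ on }\partial\cC\times\T^n,\qquad H\ge c\ \text{ on }L_{p^*}.\]
If
\begin{equation}\label{EqThreshold}
\ip{p^*}{m}+R_1+\dots+R_d\le c,
\end{equation}
then $H$ has a $1$-periodic orbit whose class lies in $\{m\}\times\Z^d$. For every $c$ violating \eqref{EqThreshold}, there is such an $H$ with no $1$-periodic orbit in any of these classes.
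\end{Thm}

Every $H\in\sH$ satisfies the condition on $K_H$ for suitable $R_i$. The case $d=0$ contains Theorem \ref{ThmXue}. In the case $d=n-1$ the cone is a ray and $\partial\cC=\{0\}$, so $H$ is only required to separate the two tori of Theorem \ref{ThmPolt}. The cost of dropping the cone is the term $\sum R_i$. It does not grow with $m$ or $c$, so it becomes negligible under iteration.

After a change of coordinates in $\mathrm{GL}(n,\Z)$, the case $d=n-1$ applies to every $p^*$ of rational direction. The next theorem allows any direction and gives a whole ball of classes. For a compact convex set $K\subset\R^n$ with nonempty interior, consider the norm
\[\|\beta\|_K:=\max_{p,p'\in K}\ip{p-p'}{\beta}.\]

\begin{Thm}\label{ThmBall}
Suppose that $H\in\sH$ satisfies $H\le0$ on $L_0$ and $H\ge c>0$ on $L_{p^*}$, and that $K\supset K_H\cup\{0,p^*\}$. For every $0<r\le c/(n+1)$ there is $\beta\in\R^n$ with $\ip{p^*}{\beta}=c-nr$ such that every $\al\in\Z^n$ with $\|\al-\beta\|_K<r$ is the class of a $1$-periodic orbit.
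\end{Thm}

We use this to answer Polterovich's question for the pairs
\begin{equation}\label{EqPair}
X=\theta_0(L_0),\qquad X'=\theta_1(L_{p^*}),\qquad p^*\ne0,
\end{equation}
where $\theta_0,\theta_1$ are arbitrary compactly supported Hamiltonian diffeomorphisms. The image of the zero section under any symplectic isotopy of flux $p^*$ has the form $\theta_1(L_{p^*})$.

\begin{Thm}\label{ThmAnswer}
Suppose that $H\in\sH$ satisfies $H\le0$ on $X$ and $H\ge c$ on $X'$, with $X,X'$ as in \eqref{EqPair}. Let $0<\lambda<c$.
\begin{itemize}
\item[(i)] There is an open ball in $\R^n$, centered on the hyperplane $\ip{p^*}{\cdot}=\lambda$, all of whose rational points are rotation vectors of periodic orbits.
\item[(ii)] There is $\dt>0$ such that, for every large integer $k$, at least $\dt k^n$ classes contain a $k$-periodic orbit with $\ip{p^*}{\rho}\ge\lambda$.
\end{itemize}
In particular, closed orbits satisfying \eqref{EqPolt} exist as soon as $H\le 0$ on $X$ and $H>1$ on $X'$. On the other hand, for every $n\ge2$ and $p^*\ne0$, some $H$ as in Theorem \ref{ThmPolt} has no closed orbit satisfying \eqref{EqPolt}.
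\end{Thm}

For autonomous systems we also control how these orbits are distributed among the energy levels.

\begin{Thm}\label{ThmLevels}
Let $n\ge2$. Let $H:T^*\T^n\to\R$ be smooth, with $H\le0$ on $X$ and $H\ge1$ on $X'$, where $X,X'$ are as in \eqref{EqPair}. Assume that $H^{-1}(I)$ is compact for every compact $I\subset(0,1)$. Let $\sigma(E)$ be the supremum of $0$ and of the numbers $\ip{p^*}{\rho}$ over the closed orbits in $\{H=E\}$. Then
\[\int_0^1\frac{dE}{\sigma(E)}\le1,\]
and equality can occur.
\end{Thm}

Thus almost every level in $(0,1)$ carries a closed orbit with $\ip{p^*}\rho>0$. The levels without a closed orbit satisfying $\ip{p^*}{\rho}>\lambda$ have measure at most $\lambda$.

We now compare these statements with earlier work. Biran, Polterovich and Salamon \cite{BPS} found noncontractible orbits by comparing $H$ on one Lagrangian with its value $0$ outside the support. Weber \cite{W} extended this to all closed Riemannian manifolds. Gong and Xue \cite{GX} extended it to Finsler manifolds and, following Irie, deduced Theorem \ref{ThmXue}. On the torus, for $K_H$ inside a convex body $K$, this approach gives the classes $\al$ with $\max_{p\in K}\ip{p^*-p}{\al}\le c$. If $K$ contains $-Rp^*$ with $R>0$, these classes satisfy $\ip{p^*}{\al}\le c/(1+R)$, which is far from \eqref{EqPolt}. The same approach gives orbits in a prescribed class on a dense set of levels \cite[Theorem 4]{X}, or on almost all levels \cite{SW}.

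Gatien and Lalonde \cite{GL} and Lee \cite{L} do use two Lagrangians, through a count of holomorphic annuli. As noted in \cite{X}, the invariant of \cite{L} vanishes on $T^*\T^n$. Ishiguro \cite{I} treated two curves on a surface, which includes the case $n=1$ of Theorem \ref{ThmMain}.

Viterbo \cite{V2} and Vichery \cite{Vi} obtained invariant measures from the Clarke differential of the homogenized Hamiltonian $\overline H$. Viterbo also realized the rational vectors in the strong differential of $\overline H$ by periodic orbits, and found infinitely many noncontractible orbits when $\overline H\not\equiv0$. This is the result closest to Theorem \ref{ThmAnswer}. What we add is the position of the rotation vectors relative to $p^*$. For integrable $H(p)$, the question concerns the range of the gradient of a bump function, studied in \cite{Ga,R}.

Our proof is finite dimensional. It uses Chaperon's broken trajectories \cite{C} and a linking argument in the spirit of \cite{BR}. If a class contains no orbit, its action functional can be increased indefinitely along a flow. A single flow is not enough for us: a path starting at $p^*$ can avoid $\partial\cC$, which has codimension $d+1$. We get the missing $d$ parameters by varying the homology class. We attach to a real vector weights on nearby lattice points, and run the flows of these classes one after another. The action lost at each change of class is bounded in terms of $K_H$. This uses both the compact support and the translations of $\T^n$. We do not settle the question for the standard closed torus $\T^{2n}$ or for other cotangent bundles.

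Section \ref{sctAction} sets up the action functional. Section \ref{sctDeform} constructs the deformation and proves the key estimate, Proposition \ref{PropKey}. Theorem \ref{ThmMain} is proved in Section \ref{sctProof}, and Theorems \ref{ThmBall}, \ref{ThmAnswer} and \ref{ThmLevels} in Section \ref{sctProofs}.

\section{The discrete action functional}\label{sctAction}
The following notion covers the hypotheses of all our theorems.

\begin{Def}\label{DefGap}
We say that $H\in\sH$ has gap $c$ between a set $Z\subset\R^n$ and a point $p^*$ if there are $a\in\R$ and $G\in\sH$, with time-one map $\theta$, such that
\[H\le a\ \text{ on }Z\times\T^n,\qquad H\ge a+c+2\max|G|\ \text{ on }\theta(L_{p^*}).\]
\end{Def}

For Theorems \ref{ThmMain} and \ref{ThmBall} one takes $G=0$. We fix $H$, $G$ and $a$ as in the definition throughout this section.

\subsection{Broken trajectories}
We lift all flows to $\R^{2n}$. Let $\phi$ be the time-one map of $H$, and let $\theta^\tau$ be that of $\tau G$, for $\tau\in[0,1]$. Define a piecewise smooth Hamiltonian on the time interval $[-1,2]$ by
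\[H^\tau(z,t)=\begin{cases}-\tau G(z,-t),&-1\le t<0,\\ H(\theta^\tau(z),t),&0\le t\le1,\\ \tau G(z,t-1),&1<t\le2.\end{cases}\]
The three pieces generate $(\theta^\tau)^{-1}$, $(\theta^\tau)^{-1}\phi\,\theta^\tau$ and $\theta^\tau$. So the flow of $H^\tau$ from time $-1$ to time $2$ is $\phi$, for every $\tau$. Note that $H^0$ is $H|_{[0,1]}$ extended by zero.

Cut $[-1,2]$ into $N$ equal intervals $I_1,\dots,I_N$, where $N$ is a large multiple of $3$. The flow $\phi_j^\tau:(p,q)\mapsto(p',q')$ over $I_j$ is uniformly $C^1$ close to the identity. Hence $(p,q)\mapsto(p',q)$ is a diffeomorphism of $\R^{2n}$. Set
\[h_j^\tau(p',q):=\int_{I_j}\Big(H^\tau(p(t),q(t),t)+\ip{p'-p(t)}{\dot q(t)}\Big)\,dt,\]
where the integral is along the trajectory with initial position $q$ and final momentum $p'$. The first variation formula gives
\begin{equation}\label{EqGen}
\phi_j^\tau(p,q)=(p',q')\iff q'=q+\partial_ph_j^\tau(p',q),\quad p=p'+\partial_qh_j^\tau(p',q).
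\end{equation}
The function $h_j^\tau$ is smooth in $(\tau,p',q)$, periodic in $q$, and zero for large $|p'|$. The function $h_j^0$ vanishes for $p'\notin K_H$. A trajectory moves by $O(1/N)$ during $I_j$, so we have uniformly
\begin{equation}\label{EqApprox}
h_j^\tau(p,q)=\int_{I_j}H^\tau(p,q,t)\,dt+O(N^{-2}).
\end{equation}

Consider sequences $(p_j,q_j)_{j=1}^N$ in $\R^{2n}$, modulo a common integer translation of the $q_j$. Define
\[S^\tau:=\sum_{j=1}^Nh_j^\tau(p_j,q_j)-\sum_{j=1}^{N-1}\ip{p_j-p_N}{q_{j+1}-q_j}.\]
With the convention $p_0:=p_N$, its derivatives are
\begin{equation}\label{EqDer}
\begin{aligned}
\partial_{q_j}S^\tau&=\partial_qh_j^\tau(p_j,q_j)+p_j-p_{j-1},&&1\le j\le N,\\
\partial_{p_j}S^\tau&=\partial_ph_j^\tau(p_j,q_j)+q_j-q_{j+1},&&1\le j<N,\\
\partial_{p_N}S^\tau&=\partial_ph_N^\tau(p_N,q_N)+q_N-q_1.
\end{aligned}
\end{equation}

\subsection{Coordinates and critical points}
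Let $\nu=n(N-1)$ and $\kappa>0$. We introduce the coordinates $P=p_N\in\R^n$, $q=q_1\in\T^n$ and $u,v\in\R^\nu$, where
\[p_j-p_N=\kappa(u_j-v_j),\qquad q_{j+1}-q_j=\kappa^{-1}(u_j+v_j),\qquad 1\le j<N.\]
Then $S^\tau$ is a function on $\R^n\times F$, with fiber $F:=\T^n\times\R^\nu\times\R^\nu$, and
\begin{equation}\label{EqQuad}
S^\tau=|v|^2-|u|^2+\sum_{j=1}^Nh_j^\tau(p_j,q_j).
\end{equation}
The last sum and its first derivatives, including the one in $\tau$, are bounded. We write $\partial_P$ and $\nabla'$ for the gradients in $P$ and in $(q,u,v)$ in these coordinates. By \eqref{EqQuad},
\begin{equation}\label{EqPS}
|\nabla'S^\tau|\to\infty\quad\text{as }|(u,v)|\to\infty,\quad\text{uniformly in }(\tau,P,q).
\end{equation}
Let $Y^\tau:=\nabla'S^\tau/\sqrt{1+|\nabla'S^\tau|^2}$, a bounded vector field tangent to the fibers. We drop the superscript when $\tau=0$. The action functional of a class $\al\in\Z^n$ is
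\[\cA_\al:=S-\ip P\al.\]
All the $\cA_\al$ are defined on the same space, and they differ by linear functions of $P$.

\begin{Lm}\label{LmCrit}
The following hold.
\begin{itemize}
\item[(i)] If $\cA_\al$ has a critical point, then $H$ has a $1$-periodic orbit in the class $\al$.
\item[(ii)] We have $\partial_\tau S^\tau=0$ wherever $\nabla'S^\tau=0$.
\item[(iii)] We have $|\partial_PS|\le\max|\partial_pH|$.
\item[(iv)] For every $\eps>0$ there is $\dt>0$ such that $\partial_PS=0$ at all points with $\dist(P,K_H)\ge\eps$ and $|\nabla'S|\le\dt$.
\end{itemize}
\end{Lm}
\begin{proof}
The equation $\nabla'S^\tau=0$ says that the first two lines of \eqref{EqDer} vanish. By \eqref{EqGen}, this means that the points $(p_{j-1},q_j)$ are the successive images of $z=(P,q_1)$ under the maps $\phi_j^\tau$, and that $\phi(z)=(P,q')$, where $q'=q_N+\partial_ph_N^\tau(P,q_N)$. At a critical point of $\cA_\al$, the third line of \eqref{EqDer} gives $q'=q_1+\al$. This proves (i).

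At a zero of $\nabla'S^\tau$, the definition of $h_j^\tau$ gives $S^\tau=f^\tau(z)+\ip P{q'-q_1}$. Here $f^\tau(z)$ is the integral of $H^\tau dt-p\,dq$ along the trajectory of $H^\tau$ starting from $z$. The function $f^\tau$ satisfies $df^\tau=p\,dq-\phi^*(p\,dq)$ and vanishes for large $|p|$, so it is independent of $\tau$. Keeping $z$ fixed and varying $\tau$, we get a smooth curve of zeros of $\nabla'S^\tau$ in one fiber, along which $S^\tau$ is constant. Differentiating in $\tau$ gives (ii).

By \eqref{EqQuad}, $\partial_PS=\sum_j\partial_ph_j(p_j,q_j)$. By \eqref{EqGen}, the $j$-th term is the displacement in $q$ of a trajectory of $H^0$ during $I_j$. This gives (iii).

For (iv), take $\dt$ so small that $|\nabla'S|\le\dt$ implies $|\partial_{q_j}S|\le\eps/N$ for all $j$. If $p_j\notin K_H$, then \eqref{EqDer} gives $|p_j-p_{j-1}|\le\eps/N$. By downward induction from $p_N=P$, none of $p_N,\dots,p_1$ lies in $K_H$. Hence every term of $\partial_PS$ vanishes.
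\end{proof}

\subsection{Action estimates over $Z$ and $p^*$}
\begin{Lm}\label{LmLink}
For every $\eps>0$, we can choose $N$ and $\kappa$ so that the following hold.
\begin{itemize}
\item[(i)] $S\le a+\eps$ on $\{P\in Z,\ v=0\}$.
\item[(ii)] There is a continuous map $\zeta:\R^\nu\to F$, at bounded distance from the map $v\mapsto(0,0,v)$, such that $S(p^*,\zeta(v))\ge a+c-2\eps$ for all $v$.
\end{itemize}
\end{Lm}
\begin{proof}
Let $C$ bound the gradient of $\sum h_j^\tau$ in $(p_1,\dots,p_{N-1})$. It does not depend on $\kappa$. On $\{v=0\}$, formula \eqref{EqQuad} gives
\[S^\tau-\sum_jh_j^\tau(P,q_j)\le C\kappa|u|-|u|^2\le C^2\kappa^2/4.\]
In the same way, the left side is at least $-C^2\kappa^2/4$ on $\{u=0\}$. Take $N$ large and then $\kappa$ small. By \eqref{EqApprox},
\[\begin{aligned}
S^\tau&\le\int_{-1}^2\max_qH^\tau(P,q,t)\,dt+\eps&&\text{on }\{v=0\},\\
S^\tau&\ge\int_{-1}^2\min_qH^\tau(P,q,t)\,dt-\eps&&\text{on }\{u=0\}.
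\end{aligned}\]
The first inequality with $\tau=0$ gives (i). The second with $\tau=1$, together with Definition \ref{DefGap}, gives $S^1(p^*,0,0,v)\ge a+c-\eps$.

We pass from $S^1$ to $S^0$ by an approximate form of the path method used for the uniqueness of generating functions \cite{V1,T}. We work in the fiber $P=p^*$. By Lemma \ref{LmCrit}(ii) and \eqref{EqPS}, there is $\dt>0$ such that $|\partial_\tau S^\tau|\le\eps$ wherever $|\nabla'S^\tau|\le\dt$. Elsewhere $dS^\tau(Y^\tau)\ge\dt^2/\sqrt{1+\dt^2}$, and $\partial_\tau S^\tau$ is bounded. So for large $\Lambda$ we have
\[\partial_\tau S^\tau-\Lambda\,dS^\tau(Y^\tau)\le\eps\]
everywhere in the fiber. Solve $d\xi/d\tau=-\Lambda Y^\tau(\xi)$ with $\xi(1)=(0,0,v)$, and set $\zeta(v):=\xi(0)$. This point is within distance $\Lambda$ of $(0,0,v)$, and $S(p^*,\zeta(v))\ge S^1(p^*,0,0,v)-\eps$.
\end{proof}

\section{Construction of the deformation}\label{sctDeform}
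We call a class $\al\in\Z^n$ {\it empty} if $\ip{p^*}{\al}>0$ and $H$ has no $1$-periodic orbit in $\al$.

\subsection{The flow of one empty class}
Given $\eps>0$, fix a smooth function $\chi:\R^n\to[0,1]$ that equals $1$ on the $\eps$-neighborhood of $K_H$ and is supported in its $2\eps$-neighborhood.

\begin{Lm}\label{LmField}
For every empty class $\al$ there is a smooth bounded vector field $V_\al$ on $\R^n\times F$ such that
\begin{itemize}
\item $d\cA_\al(V_\al)\ge1$;
\item the $P$-component of $V_\al$ is a positive constant multiple of
\begin{equation}\label{EqField}
U_\al:=\chi(P)(\partial_PS-\al)-(1-\chi(P))\,p^*.
\end{equation}
\end{itemize}
\end{Lm}
\begin{proof}
The field $U_\al+\Lambda Y$ is bounded, and
\[d\cA_\al(U_\al+\Lambda Y)=\chi\,|\partial_PS-\al|^2+(1-\chi)\ip{p^*}{\al-\partial_PS}+\Lambda\,dS(Y).\]
By Lemma \ref{LmCrit}(i), $\cA_\al$ has no critical point. By \eqref{EqPS} and compactness, there is $\dt>0$ such that $|\partial_PS-\al|\ge\dt$ whenever $P\in\supp\chi$ and $|\nabla'S|\le\dt$. Decrease $\dt$ so that Lemma \ref{LmCrit}(iv) also holds.

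Where $|\nabla'S|\le\dt$, the first two terms add up to at least $\min\{\dt^2,\ip{p^*}{\al}\}$, and the third is nonnegative. Elsewhere the first two terms are bounded, and the third is at least $\Lambda\dt^2/\sqrt{1+\dt^2}$. For large $\Lambda$ the sum thus has a positive lower bound. We take for $V_\al$ a large multiple of $U_\al+\Lambda Y$.
\end{proof}

\subsection{Concatenating the flows of different classes}
\begin{Prop}\label{PropKey}
Let $W\subset\R^n$ be a linear subspace, let $\cC\ne W$ be an open convex cone in $W$, and let $p^*\in\cC$. Suppose that $H$ has gap $c$ between $\partial\cC$ and $p^*$, the boundary being taken in $W$. Let $A$ be a set of empty classes with a total order $\prec$. Let $(w_\al)_{\al\in A}$ be a continuous partition of unity on $W^\perp$ such that, for some constant $D>0$, we have $|\al-\beta|\le D$ whenever $w_\al(\beta)>0$.

Then there are $\beta\in W^\perp$ and points $P_0,\dots,P_l\in\R^n$ with
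\[P_0=p^*,\qquad P_l\in\partial\cC,\qquad P_j\in\conv\big(K_H\cup\{P_0,P_l\}\big)\ \text{ for all }j,\]
such that
\begin{equation}\label{EqKey}
c\le\sum_{j=1}^l\ip{P_{j-1}-P_j}{\al_j},
\end{equation}
where $\al_1\prec\dots\prec\al_l$ are the classes with $w_\al(\beta)>0$.
\end{Prop}
\begin{proof}
Fix $0<\eps\le1$. Take $S$ and $\zeta$ from Lemma \ref{LmLink}. Let $\psi_\al^s$ be the flow of $V_\al$, which is complete.

\smallskip
{\bf Step 1, the deformation.}
For $s\ge0$, $\beta\in W^\perp$ and $v\in\R^\nu$, put
\[\Gamma(s,\beta,v):=\psi_{\al_l}^{\,sw_{\al_l}(\beta)}\circ\dots\circ\psi_{\al_1}^{\,sw_{\al_1}(\beta)}\big(p^*,\zeta(v)\big),\]
where $\al_1\prec\dots\prec\al_l$ are the classes of positive weight at $\beta$. Only finitely many classes occur for $\beta$ in a bounded set, and a class of weight zero would contribute the identity. So $\Gamma$ is continuous.

Let $P_j$ be the $P$-coordinate after the first $j$ flows. Let $P'=P_l$ and $v'$ be the $P$- and $v$-coordinates of $\Gamma(s,\beta,v)$. Along the $j$-th flow, $S-\ip P{\al_j}$ increases by at least $sw_{\al_j}(\beta)$. Summing over $j$, we get
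\begin{equation}\label{EqGain}
S(\Gamma(s,\beta,v))\ge a+c-2\eps+s-\sum_{j=1}^l\ip{P_{j-1}-P_j}{\al_j}.
\end{equation}
By \eqref{EqField}, outside $\supp\chi$ the point $P$ moves on a straight line in the direction $-p^*$. Therefore
\begin{equation}\label{EqHull}
P_j\in\conv\big(\supp\chi\cup\{p^*,P'\}\big),\qquad P'\in\big(\supp\chi\cup\{p^*\}\big)-\R_{\ge0}\,p^*.
\end{equation}
We have $-p^*\notin\overline\cC$, since otherwise $0\in\cC$ and $\cC=W$. So the last set in \eqref{EqHull} meets the closed cone $\overline\cC$ in a bounded set. It follows that
\begin{equation}\label{EqBounded}
\text{if }P'\in\overline\cC,\text{ then all }P_j\text{ lie in a ball independent of }s,\beta,v,\eps.
\end{equation}

\smallskip
{\bf Step 2, the boundary conditions.}
We choose three positive constants in turn.

First let $B_1:=\max|\partial_pH|+D$. If $|\beta|=B_1$ and $w_\al(\beta)>0$, then Lemma \ref{LmCrit}(iii) gives $\ip{\partial_PS-\al}{\beta}\le B_1|\beta|-|\beta|^2=0$. Since $\ip{p^*}{\beta}=0$, formula \eqref{EqField} shows that $\ip P\beta$ starts at $0$ and does not increase. Thus
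\begin{equation}\label{EqB1}
\ip{P'}{\beta}\le0\quad\text{if }|\beta|=B_1.
\end{equation}

Next, $S$ is bounded above on $\{v=0\}$ by \eqref{EqQuad}. By \eqref{EqGain} and \eqref{EqBounded}, there is $B_2$ such that
\begin{equation}\label{EqB2}
s<B_2\quad\text{if }|\beta|\le B_1,\ P'\in\overline\cC\text{ and }v'=0.
\end{equation}

Finally, only finitely many bounded fields are used for $|\beta|\le B_1$. By Lemma \ref{LmLink}(ii), there is $B_3$ such that
\begin{equation}\label{EqB3}
|v-v'|\le B_3\quad\text{if }|\beta|\le B_1\text{ and }s\le B_2.
\end{equation}

\smallskip
{\bf Step 3, the intersection.}
Write $P'=x'+y'$ with $x'\in W$ and $y'\in W^\perp$. Let $\varrho:W\to\R$ be the signed distance to $\partial\cC$, positive on $\cC$. Let $\pi$ be the nearest point projection onto the compact convex set
\[Q:=[0,B_2]\times\{|\beta|\le B_1\}\times\{|v|\le B_3\}\subset\R\times W^\perp\times\R^\nu.\]
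By Brouwer's theorem, the map
\[Q\to Q,\qquad(s,\beta,v)\mapsto\pi\big(s+\varrho(x'),\ \beta+y',\ v-v'\big)\]
has a fixed point. At this point, \eqref{EqB3} gives $v=v-v'$, so $v'=0$. If $y'\ne0$, then $|\beta|=B_1$ and $y'$ is a positive multiple of $\beta$, contrary to \eqref{EqB1}. So $y'=0$. If $\varrho(x')>0$, then $s=B_2$, contrary to \eqref{EqB2}. If $\varrho(x')<0$, then $s=0$, which is impossible because then $x'=p^*\in\cC$.

Hence $P'\in\partial\cC$ and $v'=0$. Lemma \ref{LmLink}(i) and \eqref{EqGain} now give
\[c-3\eps\le\sum_{j=1}^l\ip{P_{j-1}-P_j}{\al_j}.\]

\smallskip
{\bf Step 4, the limit.}
The constant $B_1$ does not depend on $\eps$, so only finitely many lists $(\al_1,\dots,\al_l)$ occur. By \eqref{EqBounded}, there is a sequence $\eps\to0$ along which the list is constant and the $P_j$ converge. By \eqref{EqHull}, the limits have the required properties, with any $\beta$ that gives this list.
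\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{sctProof}
Write $R=(R_1,\dots,R_d)$, $\Sigma=\sum R_i$ and $\mathbf 1=(1,\dots,1)\in\R^d$. Inequalities between vectors, and integer parts of vectors, are taken componentwise.

\subsection{Existence}
Suppose first that $c>\ip{p^*}{m}+\Sigma$, and assume that all classes in $A:=\{m\}\times\Z^d$ are empty. For $b\in\Z^d$ and $\beta\in\R^d$, let $w_{(m,b)}(\beta)$ be the length of the interval
\[\{s\in[0,1)\ |\ \lfloor\beta+s\mathbf 1\rfloor=b\}=[0,1)\cap\bigcap_{i=1}^d\,[b_i-\beta_i,\ b_i+1-\beta_i).\]
These functions form a continuous partition of unity on $\R^d$. They are the barycentric coordinates of the Freudenthal--Kuhn triangulation \cite{K}. For $d=0$ there is a single weight, equal to $1$. The vectors $b$ of positive weight at $\beta$ form a chain between $\lfloor\beta\rfloor$ and $\lfloor\beta\rfloor+\mathbf 1$.

Order $A$ so that lexicographically larger vectors come first, and apply Proposition \ref{PropKey} with $W=\R^{n-d}$. We get classes $\al_j=(m,b^j)$ and points $P_j=(x^j,y^j)$ with
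\[b^1\ge\dots\ge b^l,\qquad b^1-b^l\le\mathbf 1,\qquad y^0=y^l=0,\qquad y^j\ge-R.\]
Also $\ip{x^l}{m}\ge0$, since $x^l\in\partial\cC$. Summation by parts in \eqref{EqKey} yields
\[\begin{aligned}
c&\le\ip{p^*}{m}-\ip{x^l}{m}+\sum_{j=1}^{l-1}\ip{-y^j}{b^j-b^{j+1}}\\
&\le\ip{p^*}{m}+\ip R{b^1-b^l}\le\ip{p^*}{m}+\Sigma.
\end{aligned}\]
This is a contradiction.

If equality holds in \eqref{EqThreshold}, apply the above to $(1+\eps)H$. The resulting orbits are nonconstant, so they lie in $K_H\times\T^n$. As $\eps\to0$, a subsequence converges uniformly to a $1$-periodic orbit of $H$. Its class is again in $\{m\}\times\Z^d$.

\subsection{Sharpness}
For $c\le0$ take $H=0$. Now let $0<c<\ip{p^*}{m}+\Sigma$, and write $p^*=(x^*,0)$. Choose $\eps\in(0,1)$ and $M>0$ so that
\[c':=\min\big\{(1-\eps)(\ip{x^*}{m}+\Sigma),\ (1+M)\ip{x^*}{m}\big\}>c.\]
Take $M'>M\Sigma/\eps$. With $e_1,\dots,e_d$ the standard basis of $\R^d$, set
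\[z_0:=(\eps x^*,-(1-\eps)R),\qquad z_i:=(-Mx^*,M'e_i),\qquad\Delta:=\conv\{p^*,z_0,\dots,z_d\}.\]
Every $\al=(m,b)$ with $b\in\Z^d$ satisfies
\begin{equation}\label{EqFar}
\max_{0\le i\le d}\ip{p^*-z_i}{\al}\ge c'.
\end{equation}
Indeed, use $z_0$ if $b\ge\mathbf 1$, and use $z_i$ if $b_i\le0$.

If a convex combination $\mu p^*+\sum_{i=0}^d\mu_iz_i$ lies in $\{y=0\}$, then $\mu_i=\mu_0(1-\eps)R_i/M'$ for $i\ge1$. Its $x$-component is then
\[\big(\mu+\mu_0(\eps-(1-\eps)M\Sigma/M')\big)x^*,\]
a positive multiple of $x^*$. Hence $\Delta$ lies in the open set $O:=\{y_i>-R_i\text{ for all }i\}\setminus\partial\cC$.

Let $K\subset O$ be a compact convex neighborhood of $\Delta$, and let $J$ be the Minkowski functional of $K-p^*$. Fix $c''\in(c,c')$ and put
\[h(p):=c''\max\{0,\,1-J(p-p^*)\}.\]
Since $J$ is sublinear, $h(p)-h(p+s(z_i-p^*))\le c''s$ for all $p$, all $i$ and all $s\ge0$. This inequality survives convolution with a mollifier. With a narrow mollifier we get a smooth function $H(p)$, compactly supported in $O$, such that
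\[H(p^*)\ge c,\qquad\ip{p^*-z_i}{\nabla H(p)}\le c''\quad\text{for all }p\text{ and }i.\]
The class of a $1$-periodic orbit of $H$ is a value of $\nabla H$. By \eqref{EqFar}, it cannot lie in $\{m\}\times\Z^d$. This completes the proof of Theorem \ref{ThmMain}.

\section{Proofs of Theorems \ref{ThmBall}, \ref{ThmAnswer} and \ref{ThmLevels}}\label{sctProofs}
\subsection{A ball of homology classes}\label{ssctBall}
We prove Theorem \ref{ThmBall} under the weaker assumption that $H$ has gap $c$ between $\{0\}$ and $p^*\ne0$.

Let $\Pi$ be the hyperplane $\{\ip{p^*}{\beta}=c-nr\}$. As $0,p^*\in K$, we have $|\ip{p^*}{\cdot}|\le\|\cdot\|_K$. So if $\beta\in\Pi$ and $\|\al-\beta\|_K<r$, then
\begin{equation}\label{EqNear}
\ip{p^*}{\al}>c-(n+1)r\ge0.
\end{equation}
Suppose that the conclusion fails. Then the open sets $\{\beta\in\Pi\ |\ \|\al-\beta\|_K<r\}$, with $\al$ empty, cover $\Pi$. Since $\dim\Pi=n-1$, there is a partition of unity $(w_\al)$ on $\Pi$ such that each $w_\al$ vanishes outside the corresponding set, and at most $n$ of the $w_\al$ are positive at any point. To obtain it, triangulate $\Pi$ so that the open star of each vertex lies in one of the sets, and group the barycentric coordinates accordingly.

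Take $W=\R p^*$ and $\cC=\R_{>0}\,p^*$, and identify $\Pi$ with $W^\perp$ by a translation. Apply Proposition \ref{PropKey} with any total order. We get $\beta\in\Pi$, $l\le n$, and points $P_j\in K$ with $P_0=p^*$ and $P_l=0$, such that
\[c\le\ip{p^*}{\beta}+\sum_{j=1}^l\ip{P_{j-1}-P_j}{\al_j-\beta}<(c-nr)+nr.\]
This contradiction proves the theorem.

\begin{Cor}\label{CorLoss}
Fix $p^*\neq0$, a compact convex set $K\ni0,p^*$ with nonempty interior, and $G\in\sH$ with time-one map $\theta$. There is $C>0$ with the following property. Suppose that $H\in\sH$ satisfies $K_H\subset K$, $H\le a$ on $L_0$ and $H\ge a+c$ on $\theta(L_{p^*})$, where $c\ge C$. Then $H$ has a $1$-periodic orbit whose class satisfies $\ip{p^*}{\al}>c-C$.
\end{Cor}
\begin{proof}
Choose $r$ so that every open $\|\cdot\|_K$-ball of radius $r$ meets $\Z^n$. Put $C:=(n+1)r+2\max|G|$. Apply the result just proved, and \eqref{EqNear}, with the gap $c-2\max|G|$.
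\end{proof}

\subsection{Polterovich's question}\label{ssctAnswer}
We prove Theorem \ref{ThmAnswer}. Replacing $H$ by $H\circ\theta_0$ changes neither the periods nor the classes of the orbits. So we may assume that $X=L_0$ and $X'=\theta(L_{p^*})$, where $\theta$ is the time-one map of some $G\in\sH$. Fix $K\supset K_H\cup\{0,p^*\}$, and fix $0<r\le\lambda$ with $\lambda+nr<c$.

The $1$-periodic orbits of $H_k(p,q,t):=kH(p,q,kt)$ correspond to the $k$-periodic orbits of $H$, and $K_{H_k}=K_H$. For large $k$ we have $kc\ge k(\lambda+nr)+2\max|G|$. Then $H_k$ has gap $k(\lambda+nr)$ between $\{0\}$ and $p^*$. Apply Section \ref{ssctBall} to $H_k$ with radius $kr$, and divide by $k$. We obtain $\beta_k$ with $\ip{p^*}{\beta_k}=\lambda$ such that every point of
\[\{\rho\in k^{-1}\Z^n\ |\ \|\rho-\beta_k\|_K<r\}\]
is the rotation vector of a $k$-periodic orbit. Counting these points in the half ball $\ip{p^*}{\rho}\ge\lambda$ gives (ii).

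Rotation vectors are bounded by $\max|\partial_pH|$, so the sequence $\beta_k$ is bounded. Let $\beta$ be an accumulation point of $(\beta_{j!})_j$. A rational vector $\rho$ with $\|\rho-\beta\|_K<r$ belongs to the above set for a suitable $k=j!$. This gives (i). If $H>1$ on $X'$, we can take $c>1$ and $\lambda=1$, and we get \eqref{EqPolt}.

It remains to give the example. Since $n\ge2$, there is $\gamma\in\R^n$ with $\ip{p^*}{\gamma}=1$ that is not a real multiple of an integer vector. Let $p^\perp$ be the orthogonal projection of $p$ to $(p^*)^\perp$. Take smooth compactly supported functions $g:\R\to\R$ and $\eta:(p^*)^\perp\to[0,1]$ with $g(s)=s$ on $[0,1]$, $-1<g'\le1$ and $\eta(0)=1$. Put
\begin{equation}\label{EqExample}
H(p):=g(\ip p\gamma)\,\eta(p^\perp).
\end{equation}
Then $H$ has compact support, $H(0)=0$ and $H(p^*)=1$. The orbits on $L_p$ have rotation vector $\nabla H(p)$, and $\ip{p^*}{\nabla H}=g'\eta\in(-1,1]$. The value $1$ occurs only where $g'=\eta=1$. There $d\eta=0$, so $\nabla H=\gamma$ and the orbits are not closed.

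\subsection{Energy levels}
We prove Theorem \ref{ThmLevels} by reparametrizing $H$, as in the almost existence theorem of Hofer and Zehnder \cite{HZ}. As before, we may assume that $X=L_0$.

Define $\sigma_T$ like $\sigma$, using only orbits of period at most $T$. Over a compact interval of energies in $(0,1)$, the orbits stay in a compact set, and the periods of the noncontractible ones are bounded away from $0$. By the Arzel\`a--Ascoli theorem, $\sigma_T$ is upper semicontinuous on $(0,1)$. In particular $\sigma=\sup_{T\in\mathbb N}\sigma_T$ is measurable.

Suppose that the integral exceeds $1$. Then there are a compact interval $I\subset(0,1)$ and $M,\dt>0$ such that
\[\int_I\min\{M,1/\sigma\}\,dE>1+\dt.\]
Choose a closed ball $K\ni0,p^*$ with $H^{-1}(I)\subset K\times\T^n$. Take $C$ from Corollary \ref{CorLoss}, fix $k>C/\dt$, and put $T=kM$. The function $\min\{M,1/\sigma_T\}$ is lower semicontinuous and is at least $\min\{M,1/\sigma\}$. Hence there is a smooth $g:\R\to\R$ with
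\[\supp g'\subset I,\qquad0\le g'\le k\min\{M,1/\sigma_T\}\ \text{ on }I,\qquad g(1)-g(0)\ge k(1+\dt).\]
The function $g\circ H$ is locally constant outside $K\times\T^n$, hence constant there, as $n\ge2$. Subtract this constant and apply Corollary \ref{CorLoss}. We get a $1$-periodic orbit of $g\circ H$ with
\[\ip{p^*}{\al}>k(1+\dt)-C>k.\]
Up to parametrization, it is a closed orbit of $H$ on a level $E\in I$, of period $g'(E)\in(0,T]$. Therefore $\ip{p^*}{\al}\le g'(E)\,\sigma_T(E)\le k$, a contradiction.

Finally, the Hamiltonian \eqref{EqExample} has $\sigma\le1$ everywhere, so for it the integral equals $1$.

\end{document}
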